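# A shorter proof of the measurability dichotomy for Nairian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Sargsyan showed that a regular cardinal $\eta$ of a Nairian model, subject to two closure conditions, is measurable there unless HOD computes the finite successors of $\eta^{++}$ correctly. We give a shorter proof that avoids the theory of supercompactness under the Ultrapower Axiom and improves $\eta^{++}$ to $\eta$.

## 1. Introduction

The Nairian models of Blue–Larson–Sargsyan [BLS] extend patterns from determinacy to a whole universe of ZF. Goldberg and Sargsyan [GS] found many measurable cardinals in them, and thereby obtained infinitely many consecutive measurables from a Woodin limit of Woodin cardinals. This paper reproves their main theorem on measurability, [GS, Theorem 3.23].

Assume $\mathrm{AD}^+ + V=L(P(\mathbb R))$. For $\xi\le\Theta$, put
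$$I_\xi=\bigcup_{\beta<\xi}\beta^\omega,\qquad N^+=\mathrm{HOD}_{I_\xi},\qquad N=N^+\cap V_\xi .$$
Fix $\xi$ strongly inaccessible in $N^+$: in that model, no $V_\alpha$ with $\alpha<\xi$ maps cofinally into $\xi$. Let $\Theta(X)$ be the supremum of the ordinals onto which $X$ can be mapped.

**Theorem 3.13.** *Let $\mathcal H=\mathrm{HOD}\cap V_\xi$. Suppose that in $N$, $\eta$ is regular and every $\alpha<\eta$ satisfies*

1. $P(\alpha)\subseteq\mathcal H(\eta^\omega)$,
2. $\Theta(\alpha^\omega)\le\eta$.

*Then in $N$, either $\eta$ is measurable, or $(\lambda^+)^{\mathcal H}=\lambda^+$ whenever $\lambda=\eta^{+n}$ with $n<\omega$.*

The original proof first establishes the Ultrapower Axiom (UA) in each $\mathrm{HOD}_s$. It then draws on Goldberg's book [G1] for the analysis of supercompactness, for GCH, and for definable wellorders, and it also uses Hamkins's uniqueness theorem.

We need none of these. We compare only measures that are countably complete in $V$, and record the outcome as a property of one countable hull. Elementary arguments about that hull show that the least uniform measure on $\eta$ is either $\eta$-complete or $(\kappa,\eta)$-regular, where $\kappa$ is its completeness. In the second case, every subset of $\eta$ in $N$ is ordinal definable from a subset of $\kappa$, and a short induction finishes the proof. We do not reprove the full UA theorem of [GS].

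One input is not in print. If there is a largest Suslin cardinal and it lies below $\xi$, we quote Theorem 3.10, which [GS] use for the same purpose and whose first part they report as unpublished. This case never arises under $\mathrm{AD}_{\mathbb R}$, so it does not affect the consistency result above.

**Historical notes.** Section 2 is Woodin's comparison argument, in the form with Neeman's iterations that Steel suggested and [GS] carried out. Making the entries of $s$ definable is an idea of [GS]. Our changes are to use a Vopěnka generic in place of a Paris model, and to restrict to measures whose ultrapowers are visibly iterable.

Least measures and their commutation come from [G1], and several steps adapt arguments of Ketonen [K], Kunen–Prikry [KP] and Silver [Si]. The use of the club filter in Lemma 3.8 follows [GS]. Recovering a set from a measure, as in Lemma 3.12, goes back to [G3]. The ultrapower coding in Theorem 3.13 adapts an argument of [G2].

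## 2. Comparing ultrapowers of $\mathrm{HOD}_s$

The letter $s$ ranges over bounded $\omega$-sequences from $\Theta$. Let $H_s$ be $\mathrm{HOD}_s$ with predicates for $s$, for HOD, and for the $\Sigma_2$-theory of $V$ in $s$ and ordinals. HOD carries the analogous predicate. Thus statements about $V$ with parameters in $H_s$ can be expressed in $H_s$.

A *measure of $H_s$* is a countably complete ultrafilter of $H_s$ on an ordinal below $\Theta$. It is *complete* if each countable subfamily in $V$ has nonempty intersection. By Kunen's theorem, every countably complete filter on an ordinal below $\Theta$ extends to a countably complete ultrafilter, and all such ultrafilters are ordinal definable (OD). The complete measures of $H_s$ are therefore exactly their restrictions.

In this section assume $V=L(\mathbb R,\mathrm{Hom})$, where Hom consists of the Suslin, co-Suslin sets. As in [GS], we argue as though $V$ had a satisfaction predicate. To stay in ZF, replace $V$ by a sufficiently elementary $V_\theta$ of large cofinality. In particular, the theory $T$ of $V$ belongs to HOD.

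**Theorem 2.1** (Woodin; [St2, Theorem 2.33]). *There are a definable inner model $M\subseteq\mathrm{HOD}$, a limit $\iota$ of Woodin cardinals of $M$, and a generic elementary embedding $j$ of $V$ into a derived model of $M$ at $\iota$.*

By homogeneity, the HOD of the derived model is a definable class of $M$. Hence $M$ contains the reals of HOD. Also $j{\restriction}\mathrm{Ord}$ does not depend on the generic: the least ordinal with two possible images would be definable, and so would have only one.

For each $s$, the sequence $t=j[s]$ is generic over $M$ for a poset of size less than $\iota$. The derived model's $H_t$ is a definable class of $M[t]$. So $j{\restriction}H_s$ is definable over $H_s$.

**Theorem 2.2** (Neeman, Steel; [St1]). *Suppose $\bar M$ is countable in $M$ and embeds elementarily into a sufficiently large rank initial segment of $M$. For any $\gamma<\bar\iota$, there is in a generic extension an iteration $\pi:\bar M\to M^*$ above $\gamma$, with $M^*$ transitive, such that:*

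- *$\mathbb R^*=\mathbb R\cap M$ is the set of reals of a symmetric collapse of $M^*$ at $\pi(\bar\iota)$;*
- *the associated $\mathrm{Hom}^*$ is a Wadge initial segment of $\mathrm{Hom}^M_{<\iota}$.*

Each extender used has its component measures in the model to which it is applied. Consequently every ultrafilter derived from $\pi$ belongs to $\bar M$.

**Definition 2.3.** A measure $U$ of $H_s$ on $\delta$ is *tame* if the following hold for some $\rho\ge\delta$.

- $H_s$ is a generic extension of HOD by a poset of size at most $\rho$.
- There are a countably complete extender $E$ of HOD and an increasing map $\ell\in H_s$ such that $E_{\ell[a]}=\{A\in \mathrm{HOD}:a\in j_U(A)\}$ for all finite $a\subseteq j_U(\rho)$.

By the first clause, the ordinals below $j_U(\rho)$ generate $j_U(\mathrm{HOD})$ over HOD. So $\ell$ induces an elementary embedding of $j_U(\mathrm{HOD})$ into $\mathrm{Ult}(\mathrm{HOD},E)$.

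**Lemma 2.4.** *Let $i$ be an elementary embedding of $H_s$ into a transitive class. If $i$ is definable over $H_s$ and $i{\restriction}\mathrm{HOD}$ is definable over HOD, then every measure derived from $i$ is tame. In particular, complete measures are tame.*

*Proof.* The first clause holds by Vopěnka's theorem. Let $E$ be the extender of length $i(\rho)$ derived from $i{\restriction}\mathrm{HOD}$, and let $\ell$ be the factor map.

If $U$ is complete and $s\in\beta^\omega$, extend $U$ to a countably complete ultrafilter of $V$. Let $i$ be its ultrapower, formed with the functions that are OD from a member of $\beta^\omega$. ∎

**Definition 2.5.** Let $\bar H$ be the transitive collapse of the set of definable points of HOD. A *test model* is a transitive structure $Q$, countable in HOD, such that:

- $Q$ satisfies every sentence true in all the $H_s$;
- $\mathrm{HOD}^Q$ embeds elementarily into HOD and has the same reals as $\bar H$.

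Suppose some $s$ has a first-order property $\varphi$. Force over $\bar H$ with the Vopěnka algebra, below the condition given by $\varphi$, choosing the generic in HOD. This yields a test model $P$ with $\mathrm{HOD}^P=\bar H$ whose distinguished sequence satisfies $\varphi$.

If $U$ is tame in $P$, then $\mathrm{Ult}(P,U)$ is also a test model. Indeed, its HOD embeds into some $\mathrm{Ult}(\bar H,E)$, which embeds into HOD by the countable completeness of $E$.

**Lemma 2.6.** *There is a single transitive $D\in M$, with theory $T$ and reals $\mathbb R^*$, such that every test model $Q$ has an elementary embedding $k$ into some $(H_{s^*})^D$. Moreover, the ultrafilters derived from $k$ on ordinals below $\Theta$ are tame measures of $Q$.*

*Proof.* Let $\bar M=M^Q$, and let $t$ be the image under $j^Q$ of the distinguished sequence of $Q$. Since $Q$ is countable in $M$, absoluteness lets us apply Theorem 2.2 to $\bar M$. Do so above the poset that adds $t$, and lift $\pi$ to $\bar M[t]$.

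The generic for that poset is coded in $\mathbb R^*$. So the derived model $D=L_\alpha(\mathbb R^*,\Gamma)$ of $M^*$ is also a derived model of $M^*[\pi(t)]$. Put $k=\pi\circ j^Q$.

Given $\beta<k(\delta)$, let $\nu\in\bar M$ be derived from $\pi$ using $\beta$. By Lévy–Solovay, $\nu$ extends to $\bar M[t]$. The ultrafilter derived from $k$ using $\beta$ is derived from $j_\nu\circ j^Q$, so it is tame by Lemma 2.4.

Countably complete ultrafilters on sets of reals are principal. Hence $\mathrm{HOD}^D$ has the same reals as $\bar H$, and by Tarski's theorem $T$ is not OD in $D$.

It remains to see that any two outcomes $D_n=L_{\alpha_n}(\mathbb R^*,\Gamma_n)$ coincide. If they do not, we may assume that $\Gamma_0\subseteq\Gamma_1$, and that $\alpha_0<\alpha_1$ if these are equal. If $\alpha_0<\alpha_1$, then $D_0$ is OD in $D_1$. So is $T$, a contradiction.

Otherwise $\Gamma_0\subsetneq\Gamma_1$ and $L(\mathbb R^*,\Gamma_0)^{D_1}\subseteq D_0$. Sets in $\Gamma_1$ have scales in $\Gamma_1$, and $\Gamma_0=\mathrm{Hom}^{D_0}$, so $\Gamma_1\not\subseteq D_0$. Thus in $D_1$, some set of reals lies outside $L(\mathbb R^*,\Gamma_0)$. Under AD this implies that $(\mathbb R^*,\Gamma_0)^\#$ exists, since a large enough measurable cardinal below $\Theta$ supplies indiscernibles.

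The sharp is correct in $M$, because a failure of wellfoundedness would be coded by a real of $M$. Some level of the true $L(\mathbb R^*,\Gamma_0)$ has theory $T$, so the same holds in $D_1$. Again $T$ is OD in $D_1$. ∎

We identify a measure with its trivial extensions to larger ordinals. For complete measures, write $U<W$ if there is a sequence $\langle U_\alpha\rangle\in H_s$ of complete measures such that $U_\alpha$ concentrates on $\alpha$ for $W$-almost all $\alpha$, and
$$A\in U\iff\{\alpha:A\in U_\alpha\}\in W.$$
This is the Ketonen order.

**Definition 2.7.** Let $\tau\prec H_s$ be countable, and let $U\in\tau$ be complete. A *seed* for $U$ over $\tau$ is a member of $\bigcap(U\cap\tau)$. The least seed is $a_U(\tau)$. For a seed $a$, put $\tau[a]=\{f(a):f\in\tau\}$.

We call $\tau$ *close* if every ordinal below a member of $\tau\cap\Theta$ is a seed for some complete measure in $\tau$. That measure is its *type* over $\tau$.

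For $U,W\in\tau$,
$$U<W\implies a_U(\tau)<a_W(\tau).\tag{1}$$
To see this, take the witnessing sequence in $\tau$ and evaluate it at $a_W(\tau)$. The result is a complete measure that concentrates below $a_W(\tau)$ and includes $U\cap\tau$. In particular, $U<U$ is impossible.

**Theorem 2.8.**

*(a) Tame measures are complete.*

*(b) If some $s$ has a first-order property $\varphi$, then there are $s\in D$ satisfying $\varphi$ in $D$ and $\sigma\prec(H_s)^D$ with the following properties. Each $\sigma\cap V_\alpha$ with $\alpha<\Theta^D$ is countable in $D$. The hull $\sigma$ is close, and so is $\sigma[a_U(\sigma)]$ for every complete $U\in\sigma$.*

*Proof.* Suppose $P$ is a test model with $\mathrm{HOD}^P=\bar H$, and $U$ is tame in $P$. Any two elementary embeddings of $P$ into models $(H_{s^*})^D$ agree on $\bar H$, whose points are definable. They therefore agree on the distinguished sequence, and so on all of $P$. In particular, the embeddings $k$ and $k_U$ that Lemma 2.6 gives for $P$ and $\mathrm{Ult}(P,U)$ satisfy $k=k_U\circ j_U$.

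(a) Otherwise some sequence $t$ codes a sequence $s$, a tame $U\in H_s$, and sets $A_n\in U$ with empty intersection. Take a generic test model $P'$ for this property, and let $P=(H_s)^{P'}$. The embedding of $P'$ restricts to $k$, so $\bigcap_n k(A_n)=\emptyset$. But $k_U([\mathrm{id}])$ lies in this intersection.

(b) Take $P$ generic for $\varphi$, and let $\sigma=\operatorname{ran}k$. This is the set of definable points of $(H_{s^*})^D$, so it is countable in $M$. Its bounded parts are countable in $D$, which has all the reals of $M$.

By (a) and Lemma 2.6, $\sigma$ is close. For complete $U\in P$, so is $\operatorname{ran}k_U=\sigma[a]$, where $a=k_U([\mathrm{id}])$. Suppose $b<a$ were another seed for $k(U)$. Its type over $\sigma[a]$ is $g(a)$ for some $g\in\sigma$. By elementarity $g$ witnesses $k(U)<k(U)$, contrary to (1). So $a$ is the least seed. ∎

## 3. Least measures and the Nairian model

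### 3.1 Seeds

In this subsection and the next we work in $D$, now called $V$, with $H=H_s$ and $\sigma$ as in Theorem 2.8(b). All measures are complete, and $a_U$ means $a_U(\sigma)$. Cardinality and regularity refer to $H$. By elementarity, the parameters of each lemma may be taken in $\sigma$.

The *size* of a measure is the least cardinality of a large set, and $\operatorname{crit}U$ is its completeness in $H$. A measure is *continuous* at a regular cardinal $\lambda$ if every function into $\lambda$ is bounded on a large set.

A nonprincipal measure is discontinuous at its critical point. If $\operatorname{cf}^V\lambda=\omega$, every measure is continuous at $\lambda$. For the same reason,
$$\text{if $\tau$ is close, $y\in\tau\cap\Theta$ and $\operatorname{cf}^Vy=\omega$, then $\tau\cap y$ is cofinal in $y$.}\tag{2}$$
Otherwise the type of $\sup(\tau\cap y)$ would contain every tail of $y$.

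**Lemma 3.1.** *The relation $<$ wellorders the measures.*

*Proof.* Suppose $a_U<a_W$. The type of $a_U$ over $\sigma[a_W]$ is $g(a_W)$ for some $g\in\sigma$, and $g$ witnesses $U<W$. With (1), this shows that $<$ orders the measures in $\sigma$ as their least seeds are ordered. Apply elementarity. ∎

Fix a regular $\eta<\Theta$ with $\operatorname{cf}^V\eta>\omega$. For regular uncountable $\nu\le\eta$, let $U_\nu$ be the least measure of size at least $\nu$. Let $x_\nu(\tau)$ be the least ordinal that lies in no set of size less than $\nu$ belonging to $\tau$. Write $x_\nu=x_\nu(\sigma)$.

If $\tau$ is close, then $x_\nu(\tau)=a_{U_\nu}(\tau)$. Indeed, seeds for $U_\nu$ avoid all such sets, while the type of $x_\nu(\tau)$ has size at least $\nu$, so (1) applies. If $\operatorname{cf}^V\nu>\omega$, then $x_\nu=\sup(\sigma\cap\nu)$ and $U_\nu$ is a uniform measure on $\nu$.

**Lemma 3.2.** *If $Z$ has size less than $\nu$, then $x_\nu$ is a seed for $U_\nu$ over $\sigma[a_Z]$. If also $a_Z\in\sigma[x_\nu]$, then $Z$ is principal.*

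*Proof.* Since $\nu$ is regular, every set of size less than $\nu$ in $\sigma[a_Z]$ is included in such a set from $\sigma$. Hence $x_\nu(\sigma[a_Z])=x_\nu$.

Now suppose $a_Z=f(x_\nu)$ with $f\in\sigma$. Then $\{\alpha:f(\alpha)=a_Z\}\in U_\nu$, and so $a_Z\in\sigma$. ∎

**Lemma 3.3.** *Suppose $W$ is continuous at $\lambda$, with seed $a$. If $x_\lambda$ lies in a set of size less than $\lambda$ belonging to $\sigma[a]$, then $x_\lambda\in\sigma[a]$.*

*Proof.* Call sets of size less than $\lambda$ small. Say $x_\lambda\in F(a)$, where $F\in\sigma$ has small values. We claim that there is a small $Y^*$ such that, for every small $Y$, almost all $\alpha$ satisfy $Y\cap F(\alpha)\subseteq Y^*$.

If not, build an increasing chain $\langle Y_i:i<\lambda\rangle$ of small sets such that, for each $i$, almost all $\alpha$ satisfy $Y_{i+1}\cap F(\alpha)\not\subseteq Y_i$. For each $\alpha$, the sets $Y_i\cap F(\alpha)$ are eventually constant. By continuity, a single stage works for almost all $\alpha$. This is a contradiction.

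Take $Y^*\in\sigma$. Then $F(a)\setminus Y^*$ misses every small set in $\sigma$, and it contains $x_\lambda$. So $x_\lambda$ is its least element. ∎

**Lemma 3.4.** *Suppose $U_\lambda$ has size less than $\nu$, and $U_\nu$ is continuous at $\lambda$. Then there is no regular $\rho$ at which both measures are discontinuous.*

*Proof.* By Lemma 3.2, $x_\nu$ is a seed for $U_\nu$ over $\sigma[x_\lambda]$, and $x_\lambda\notin\sigma[x_\nu]$. By Lemma 3.3, $x_\lambda(\sigma[x_\nu])=x_\lambda$. So $x_\lambda$ is a seed for $U_\lambda$ over $\sigma[x_\nu]$.

Suppose $f,g\in\sigma$ map into $\rho$ and are unbounded modulo $U_\lambda$ and $U_\nu$ respectively. The first seed property gives $g(x_\nu)>f(x_\lambda)$. The second gives the reverse inequality. ∎

### 3.2 The completeness of least measures

A uniform measure $U$ on $\delta$ is *weakly normal* if regressive functions are bounded on large sets. It is *$(\rho,\delta)$-regular* if there is $p:\delta\to[\delta]^{<\rho}$ with $\{\alpha:\beta\in p(\alpha)\}\in U$ for all $\beta<\delta$. When $\rho\le\delta$ is regular, the function $\alpha\mapsto\sup(p(\alpha)\cap\rho)$ then shows that $U$ is discontinuous at $\rho$.

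**Lemma 3.5.** *Let $\delta\le\eta$ be regular, with $\operatorname{cf}^V\delta>\omega$.*

*(a) $U_\delta$ is the unique weakly normal measure on $\delta$ that concentrates on ordinals of $V$-cofinality $\omega$.*

*(b) If $\rho<\delta$ and all regular cardinals in $[\rho,\delta)$ have uncountable $V$-cofinality, then $U_\delta$ is $(\rho,\delta)$-regular.*

*Proof.* (a) Both properties hold for $U_\delta$ because its seed is $\sup(\sigma\cap\delta)$. If $U$ also has them, then $a_U\ge x_\delta$, and weak normality gives $\sigma[a_U]\cap a_U\subseteq x_\delta$. By (2), $a_U=x_\delta$.

(b) By (a), almost every $\alpha$ has $H$-cofinality less than $\rho$. For these $\alpha$, choose a club $C_\alpha\subseteq\alpha$ of size less than $\rho$.

Given $\beta_0<\delta$, weak normality yields $\beta_0<\beta_1<\cdots$ such that almost every $C_\alpha$ meets each interval $[\beta_n,\beta_{n+1})$. Then $\sup_n\beta_n\in C_\alpha$ for almost all $\alpha$. So the set of ordinals that lie in almost every $C_\alpha$ is unbounded. Enumerate it as $\langle b_i:i<\delta\rangle$, and put $p(\alpha)=\{i:b_i\in C_\alpha\}$. ∎

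**Lemma 3.6.** *Suppose $\lambda\le\nu$ are regular, $\kappa>\lambda$ is inaccessible, and no measure has size in $[\lambda,\kappa)$. Then $U_\nu$ is $\kappa$-complete.*

*Proof.* Consider the functions whose range has size less than $\kappa$. We first find such an $f$ of which every other one is a function, modulo $U_\nu$.

If there is none, build such functions $\langle f_i:i\le\lambda\rangle$ so that each determines all earlier ones everywhere, while $f_i$ does not determine $f_{i+1}$ on any large set. The projection of $U_\nu$ by $f_\lambda$ has size less than $\lambda$. So $f_\lambda$ takes fewer than $\lambda$ values on some large set. The partitions of that set induced by the $f_i$ must then stabilize, a contradiction.

Take $f\in\sigma$ with range in an ordinal $\gamma<\kappa$. Let $Z=f_*U_\nu$ and $b=f(x_\nu)$, so that $a_Z\le b$. The type of $a_Z$ over $\sigma[x_\nu]$ is a measure on $\gamma$. There are fewer than $\kappa$ such measures, so by the choice of $f$ this type is $h(b)$ for some $h\in\sigma$.

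If $a_Z<b$, then $h$ witnesses $Z<Z$. Hence $a_Z=b\in\sigma[x_\nu]$, and $Z$ is principal by Lemma 3.2. Thus every function with fewer than $\kappa$ values is constant on a large set. ∎

**Lemma 3.7.** *If $\lambda<\nu$ are regular and uncountable, $\operatorname{cf}^V\lambda=\omega$, and $U_\lambda$ has size less than $\nu$, then $\operatorname{crit}U_\nu>\lambda$.*

*Proof.* Take a counterexample with $\lambda$ least. Both measures are continuous at $\lambda$, so neither has critical point $\lambda$. By Lemma 3.4 they have no common discontinuity. In particular, their critical points differ.

Suppose $\kappa=\operatorname{crit}U_\lambda$ exceeds $\lambda$. A measure with size in $[\lambda,\kappa)$ would force $U_\lambda$, by its minimality, to concentrate below $\kappa$. So there is no such measure. By Lemma 3.6, $U_\nu$ is $\kappa$-complete, a contradiction.

The two critical points are therefore $\kappa_0<\kappa_1<\lambda$. Let $\mu\in\{\lambda,\nu\}$ be such that $\operatorname{crit}U_\mu=\kappa_0$. Then $U_\mu$ is continuous at $\kappa_1$.

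Every regular $\lambda'\in[\kappa_0,\kappa_1)$ has uncountable $V$-cofinality. Otherwise $(\lambda',\mu)$ would be a smaller counterexample, since $U_{\lambda'}$ has size at most $\kappa_1$. By Lemma 3.5(b), $U_{\kappa_1}$ is discontinuous at $\kappa_0$. So is $U_\mu$. This contradicts Lemma 3.4 for the pair $(\kappa_1,\mu)$. ∎

To apply Lemma 3.7 with $\nu=\eta$, we use the following condition.

> $(\dagger)$ Some complete measure on $\eta$ contains every club of $H$ and concentrates on ordinals of uncountable $V$-cofinality.

**Lemma 3.8.** *Assume $(\dagger)$. If $\lambda<\eta$ is regular and uncountable, with $\operatorname{cf}^V\lambda=\omega$, then $U_\lambda$ has size less than $\eta$.*

*Proof.* Suppose not. Then $U_\lambda=U_\eta$, and every regular cardinal in $[\lambda,\eta)$ has $V$-cofinality $\omega$. Put $a=x_\lambda=\sup(\sigma\cap\eta)$. Let $W$ be the least measure witnessing $(\dagger)$, and let $x=a_W$. Since $\operatorname{cf}^Vx>\omega$, we have $x>a$.

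We claim that $a\in\sigma[x]$. Let $y$ be the least ordinal of $\sigma[x]$ with $y\ge a$, and suppose $y>a$. Then $\sup(\sigma[x]\cap y)=a$. By (2), $\operatorname{cf}^Vy>\omega$, and hence $\operatorname{cf}^Hy<\lambda$. So $\sigma[x]$ contains a club in $y$ of size less than $\lambda$. This club contains $a$. By Lemma 3.3, $a\in\sigma[x]$ after all.

Let $Z$ be the type of $x$ over $\sigma[a]$. Every club in $\sigma[a]$ has the form $g(a)$, where $g\in\sigma$ is a sequence of clubs. Since $x$ lies in the diagonal intersection of $g$ and $a<x$, we have $x\in g(a)$. So $Z$ also witnesses $(\dagger)$, and $W\le Z$. On the other hand,
$$a_Z(\sigma[a])\le x\le a_W(\sigma[a]).$$
By (1), $Z=W$.

Write $a=f(x)$ with $f\in\sigma$. Then $\{\alpha:f(\alpha)=a\}\in W$, so $a\in\sigma$. This is absurd. ∎

We now return to the original $V$.

**Proposition 3.9.** *Assume $V=L(\mathbb R,\mathrm{Hom})$. Suppose $\eta<\Theta$ is regular in $H_s$ and satisfies $(\dagger)$. Then $H_s$ has a unique complete weakly normal measure $U$ on $\eta$ concentrating on ordinals of $V$-cofinality $\omega$. If $\kappa=\operatorname{crit}U<\eta$, then $U$ is $(\kappa,\eta)$-regular in $H_s$.*

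*Proof.* If this fails, Theorem 2.8(b) gives a failure in the setting of the preceding lemmas. There the first assertion is Lemma 3.5(a). By Lemmas 3.7 and 3.8, no regular cardinal in $[\kappa,\eta)$ has $V$-cofinality $\omega$. Apply Lemma 3.5(b). ∎

### 3.3 Beyond the Suslin cardinals

We return to the hypotheses of the introduction. The following facts are needed only when the largest Suslin cardinal exists and is below $\xi$. See [GS, Theorem 2.6 and the proof of Theorem 2.8], and compare [IT] for the Vopěnka algebras behind (b).

**Theorem 3.10** (Woodin).

*(a) If $\kappa_*$ is the largest Suslin cardinal and $\gamma<\Theta$, there is a normal measure $\nu$ on $\kappa_*$ such that $j_\nu(\kappa_*)>\gamma$ and $j_\nu(\mathrm{HOD})\cap V_\gamma=\mathrm{HOD}\cap V_\gamma$.*

*(b) $\mathrm{HOD}_s=\mathrm{HOD}[s]$.*

**Corollary 3.11.** *For $s\in I_\xi$ and $\eta<\xi$, Proposition 3.9 holds without the assumption $V=L(\mathbb R,\mathrm{Hom})$.*

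*Proof.* An ordinal has uncountable $V$-cofinality exactly when a complete measure contains all its tails. So the proposition refers only to a rank initial segment of $H_s$ and to which of its measures are complete.

If $V\ne L(\mathbb R,\mathrm{Hom})$, there is a largest Suslin cardinal $\kappa_*$. By $\Sigma_1$-reflection to the Suslin, co-Suslin sets [ST], $V$ and $L(\mathbb R,\mathrm{Hom})$ agree about $H_s\cap V_{\kappa_*}$ for $s\in\kappa_*^\omega$. They also have the same countable subsets of $\kappa_*$. This settles the case $\xi\le\kappa_*$.

Suppose $\xi>\kappa_*$. By inaccessibility, the Vopěnka algebra for $s$ lies in $V_\xi$, as do the witnesses to tameness constructed in Lemma 2.4. Fix a rank below $\xi$ that contains this algebra, the measures of $H_s$ on ordinals up to $\eta$, and the witnesses for those that are complete. Apply Theorem 3.10(a) with $\gamma<\xi$ well above that rank.

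Represent $s$ as $[\alpha\mapsto s_\alpha]_\nu$. Let $H^*$ be the ultraproduct of the structures $H_{s_\alpha}$, computed in $L(\mathbb R,\mathrm{Hom})$. They are uniformly wellordered, so Łoś's theorem holds. By Theorem 3.10(b), $H^*$ is the extension of its HOD by $s$. It therefore agrees with $H_s$ through the chosen rank, and is obtained from its HOD by the same poset.

A complete measure of $H_s$ on an ordinal up to $\eta$ is thus tame in $H^*$. By Theorem 2.8(a), it is represented by complete measures. Conversely, a measure represented by complete measures is complete, since any countable subfamily can be represented coordinatewise. Hence Łoś's theorem transfers Proposition 3.9 to $H_s$. ∎

### 3.4 Measurable cardinals in $N$

**Lemma 3.12.** *Let $C$ be a bounded subset of $\Theta$. Let $\langle Y_i:i<\zeta\rangle$ be OD from $X$, where $\zeta<\Theta$. If every countable $t\subseteq C$ satisfies $t\subseteq Y_i\subseteq C$ for some $i$, then $C$ is OD from $X$.*

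*Proof.* The sets $\{i:t\subseteq Y_i\subseteq C\}$ generate a countably complete filter on $\zeta$. By Kunen's theorem it extends to an OD ultrafilter $F$. Then $\beta\in C$ if and only if $\{i:\beta\in Y_i\}\in F$. ∎

**Theorem 3.13.** *Suppose that in $N$, $\eta$ is regular, and that $P(\alpha)\subseteq\mathcal H(\eta^\omega)$ and $\Theta(\alpha^\omega)\le\eta$ for all $\alpha<\eta$. Then in $N$, either $\eta$ is measurable or $\mathcal H$ correctly computes all finite successors of $\eta$.*

*Proof.* Every set of ordinals in $N$ belongs to some $H_s$ with $s\in I_\xi$. By inaccessibility, for subsets of a fixed ordinal these $s$ can be taken from a single $\beta^\omega$. So $N$ contains every countable sequence of its subsets of $\eta$.

The hypotheses give $\eta>\omega_1$. Countably many clubs of $H_s$ intersect in a club of $N$. Since $\eta$ is regular in $N$, that club has an $\omega_1$-th element. By Kunen's theorem, $(\dagger)$ holds in every $H_s$ with $s\in I_\xi$.

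Let $U^s$ be the measure given by Corollary 3.11. By uniqueness, $U^s\subseteq U^t$ whenever $H_s\subseteq H_t$. So $W=\bigcup_sU^s$ is an OD ultrafilter on $P(\eta)\cap N$. It is countably complete in $V$, and in $N$ it is $\kappa$-complete, where
$$\kappa=\min_s\operatorname{crit}U^s.$$

If $\kappa=\eta$, then $\eta$ is measurable in $N$. Assume $\kappa<\eta$. Choose $s_0$ attaining the minimum, and $p\in H_{s_0}$ witnessing $(\kappa,\eta)$-regularity.

**Claim 1.** *Every $Z\subseteq\eta$ in $N$ is OD from a member of $\eta^\omega$.*

Choose $s$ with $s_0,Z\in H_s$. Then $\kappa$ is measurable in $H_s$, so some $X\subseteq\kappa$ codes a list of the bounded subsets of $\kappa$ in $H_s$. Let $i$ be the ultrapower map by $W$, formed with functions in $N$. The list coded by $i(X)$ is OD from $X$, and its length $i(\kappa)$ is less than $\xi$.

Define an increasing function $c:\eta\to i(\kappa)$ by
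$$c(\beta)=[\alpha\mapsto\operatorname{ot}(p(\alpha)\cap\beta)]_W.$$
If $Y\in H_s$ is a subset of $\eta$ of size less than $\kappa$, then $\kappa$-completeness gives
$$c[Y]=\big[\alpha\mapsto\{\operatorname{ot}(p(\alpha)\cap\beta):\beta\in Y\cap p(\alpha)\}\big]_W.$$
Hence $c[Y]$ appears in the list coded by $i(X)$.

Each countable subset of $Z$ is included in some $Z\cap p(\alpha)$, which is such a set $Y$. By Lemma 3.12, $c[Z]$ is OD from $X$. The same argument applies to $c[\eta]$. So $c$, and therefore $Z$, is OD from $X$. Finally $X\in\mathcal H(\eta^\omega)$ by hypothesis, which proves the claim.

**Claim 2.** *Let $\lambda\ge\eta$ be a cardinal of $N$, and let $\mu=(\lambda^+)^N$. Suppose every subset of $\lambda$ in $N$ is OD from a member of $\eta^\omega$. Then $\mu=(\lambda^+)^{\mathcal H}$, and every subset of $\mu$ in $N$ is OD from a member of $\eta^\omega$.*

We use two facts about $N$. First, $\eta^\omega=\bigcup_{\alpha<\eta}\alpha^\omega$. Second, for $\alpha<\eta$, any image of $\alpha^\omega$ in the ordinals has order type less than $\eta$.

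If $\lambda\le\zeta<\mu$, some surjection from $\lambda$ onto $\zeta$ belongs to an OD family $\langle F_v:v\in\alpha^\omega\rangle$ of functions from $\lambda$ to $\zeta$, where $\alpha<\eta$. For $\beta<\lambda$, let $A_\beta=\{F_v(\beta):v\in\alpha^\omega\}$. These sets cover $\zeta$, have order type less than $\eta$, and form a sequence in $\mathcal H$. Thus $\mu=(\lambda^+)^{\mathcal H}$. It follows that $\mu$ is the successor of $\lambda$ in every $H_s$ with $s\in I_\xi$, so $\mu$ is regular in $N$.

Let $Z\subseteq\mu$ belong to $N$. Using bijections from $\mathcal H$, each $Z\cap\zeta$ with $\zeta<\mu$ lies in $H_u$ for some $u\in\eta^\omega$.

A single $u$ works for all $\zeta$. Otherwise, sending $u$ to the least $\zeta$ with $Z\cap\zeta\notin H_u$ would map $\eta^\omega$ cofinally into $\mu$. By the two facts above, this contradicts the regularity of $\mu$.

Countable subsets of $\mu$ belong to $N$ and are therefore bounded. Apply Lemma 3.12 to the canonical list of the bounded subsets of $\mu$ in $H_u$. It gives $Z\in H_u$, proving the claim.

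Starting from Claim 1, apply Claim 2 to $\lambda=\eta,\eta^+,\eta^{++},\dots$ in turn. ∎
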